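\documentclass{article}

\usepackage{proof,amsthm,amssymb,amsmath,hyperref}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NS}{\mathbb{N}^{\sharp}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\ACTomega}{\ACT_\omega}
\newcommand{\ACTbicycle}{\ACT_{\mathrm{bicycle}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\val}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title{Action Logic Has No Analytic Sequent Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Action logic, $\ACT$, consists of the inequations valid in all residuated Kleene lattices. Whether it has a finitary cut-free calculus is the first of the problems Kuznetsov left open when he proved $\ACT$ undecidable. We answer negatively for schematic sequent calculi: no set of sound rules with a bounded number of metavariables derives all of $\ACT$ with the subformula property. This stays true if circular proofs are admitted, and if subformulae may be combined by product, join, meet, star, and any fixed number of nested divisions. The same method shows that the Kleene algebras embeddable into action lattices are not finitely axiomatizable, and that infinitary action logic has no axiomatization in finitely many variables. Our countermodels are glued from copies of a nonstandard model of arithmetic along an automorphism.
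\end{abstract}

\section{Introduction}

\subsection{Action Lattices and Their Proof Theory}

Pratt~\cite{Pratt} added two divisions to Kleene algebra and thereby turned induction into an equational law. Kozen~\cite{KozenAA} then added meet, which gives the following structures.

\begin{df}
An \emph{action lattice} is a lattice $\langle \Ac; \preceq, \vee, \wedge\rangle$ with a least element $\Zero$, a monoid structure $\langle \cdot, \One\rangle$, and operations $\BS$, $\SL$, ${}^*$ such that
$$ b \preceq a \BS c \iff ab \preceq c \iff a \preceq c \SL b $$
and $a^*$ is the least solution of $\One \vee ax \preceq x$. It is \emph{*-continuous} if $a^* = \sup_{n \in \NN} a^n$ for all $a$.
\end{df}

In an action lattice product distributes over joins, $a^* = \One \vee a^*a$, and $ba \preceq b$ implies $ba^* \preceq b$~\cite{Pratt}. In a *-continuous one, $ba^*c = \sup_n ba^nc$. A sequent $\alpha_1, \ldots, \alpha_k \vdash \beta$ stands for $\alpha_1 \cdots \alpha_k \preceq \beta$. The sequents valid in all action lattices form \emph{action logic,} $\ACT$. Those valid in all *-continuous ones form \emph{infinitary action logic,} $\ACTomega$.

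The complexity of both logics is known: $\ACTomega$ is $\Pi^0_1$-complete (Buszkowski~\cite{Buszkowski}, Palka~\cite{Palka}) and $\ACT$ is $\Sigma^0_1$-complete (Kuznetsov~\cite{Kuznetsov}). The infinitary logic also has a good proof theory. There are cut-free systems for it with an $\omega$-rule~\cite{Palka} and with non-well-founded proofs~\cite{DP18}, and these extend to many structural rules~\cite{FSS}. For Kleene algebra, Das and Pous~\cite{DP17} even have a cut-free system with finite circular proofs.

Nothing of this kind is known for $\ACT$. Cut is not eliminable in Jipsen's calculus~\cite{Jipsen,Buszkowski}, in the calculi of Pentus (see~\cite{Kuznetsov}), or in the circular calculus of~\cite{DP18}. Each of these results concerns particular rules, and leaves room for better ones. Undecidability is no obstacle by itself, since a derivation built from subformulae may still contain arbitrarily long sequents. Kuznetsov~\cite{Kuznetsov} accordingly lists a cut-free calculus as an open problem. He also points to the underlying difficulty: there is no general tool for showing that a sequent is \emph{not} derivable by induction.

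In this article we develop such a tool and obtain the following results.
\begin{enumerate}
\item No finite system of sound schematic rules derives all of $\ACT$ with the subformula property. Circular proofs do not help, and neither does a substantial relaxation of the property (Theorem~\ref{Th:main}).
\item Horn clauses in the language of Kleene algebra that hold in action lattices may need arbitrarily deep divisions in their proofs. The class of Kleene algebras embeddable into action lattices is not finitely axiomatizable (Theorem~\ref{Th:horn}).
\item No set of sound finitary axioms and rules in a bounded number of variables, even a non-enumerable one, derives all of $\ACTomega$ (Theorem~\ref{Th:omega}).
\end{enumerate}

Several ingredients come from earlier work. Refuting finite axiomatizability by a bad algebra whose small parts are good is the strategy of Monk~\cite{Monk} and Conway~\cite{Conway}. Countermodels which satisfy induction but not a stronger principle were given by Kozen~\cite{KozenInd} for dynamic algebras, by Kuznetsov~\cite{KuznetsovAiML} for action lattices, and by Berardi and Tatsuta~\cite{BT} for first-order inductive definitions. In the last setting cut elimination for circular proofs also fails~\cite{OBT}. Models with prescribed automorphisms go back to Ehrenfeucht and Mostowski~\cite{EM}. What we add is a gluing construction which defeats all sound rules of a given width at once, and the sequents on which it does so.

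\subsection{Calculi: Rules, Circular Derivations, and Subformulae}\label{Ss:calculi}

As in~\cite{FSS}, a (schematic) \emph{rule} has finitely many premises and a conclusion, written with \emph{formula metavariables} $\alpha, \beta, \ldots$ and \emph{sequence metavariables} $\Gamma, \Delta, \ldots$ The former may be combined by any connectives. The latter occur only as members of antecedents. A rule is \emph{sound} if it preserves truth in every *-continuous action lattice, under every assignment of elements to the metavariables of both kinds. Every rule derivable in $\ACT$ is sound, but so are many others.

\begin{df}
A \emph{calculus of width $n$} is an arbitrary set of sound rules, each with at most $n$ distinct metavariables.
\end{df}

Every finite set of sound rules is a calculus of some width. The calculus for $\ACT$ in~\cite{Kuznetsov}, cut included, has width~6.

We allow circular derivations in every calculus. To this end, the following two \emph{unfolding rules} are always available:
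$$
\infer{\Gamma, \alpha^*, \Delta \vdash \gamma}{\Gamma, \Delta \vdash \gamma & \Gamma, \alpha, \alpha^*, \Delta \vdash \gamma}
\qquad
\infer{\Gamma, \alpha^*, \Delta \vdash \gamma}{\Gamma, \Delta \vdash \gamma & \Gamma, \alpha^*, \alpha, \Delta \vdash \gamma}
$$
A \emph{starred member} of a sequent is an occurrence of a formula $\alpha^*$ as a member of its antecedent. If a sequence metavariable occurs exactly once in the conclusion of a rule and exactly once in a premise, then each starred member of the sequence substituted for it is \emph{linked} to its copy in that premise. In an unfolding rule the two displayed occurrences of $\alpha^*$ are also linked, and this link is \emph{progressing.}

\begin{df}
A \emph{derivation} is a finite rooted directed graph labelled by sequents, in which each node follows from its successors by a specified instance of a rule. Every infinite path must have a tail carrying a \emph{thread,} that is, a chain of linked starred members, with infinitely many progressing links. In a derivation \emph{from hypotheses,} leaves may also be labelled by hypotheses.
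\end{df}

Ordinary derivations are the acyclic ones. The definition also covers the circular system of~\cite{DP18} and the stronger system $\ACTbicycle$ of~\cite{Kuznetsov}, which uses both unfolding rules.

The main purpose of cut elimination is the subformula property. When cut cannot be eliminated, one usually tries to restrict it to subformulae or simple combinations of them (see~\cite{CLR}). We allow the following combinations. For a set $\Phi$ of formulae, let $\Phi^{(0)}$ be the closure of $\Phi$, together with all variables and constants, under $\cdot$, $\vee$, $\wedge$, ${}^*$. Further, let
$$ \Phi^{(d+1)} = \bigl( \Phi^{(d)} \cup \{ \alpha \BS \beta,\ \beta \SL \alpha \mid \alpha, \beta \in \Phi^{(d)} \} \bigr)^{(0)}. $$

\begin{df}
A derivation of a sequent $\sigma$ is \emph{$d$-analytic} if all its formulae belong to $\Phi^{(d)}$, where $\Phi$ is the set of subformulae of $\sigma$.
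\end{df}

Already $d = 0$ permits cut and induction on arbitrary regular expressions over subformulae. In particular, it permits the joins of products which serve as succedents in~\cite{DP17}.

Our results apply to calculi in exactly this sense. They do not cover rules which are admissible without being sound. Nor do they cover display or deep inference formalisms, whose derivations can implicitly build divisions of unbounded depth.

\subsection{Some Inspiration: Two Ways of Comparing Lengths}

Consider words $z^l b x^k$. Either $l \le k$ or $l \ge k$, and each alternative can be checked by cancelling pairs $z, x$ around $b$. We make the first check available at once. The second becomes available only after a token has swept through the block $x^k$ many times, alternately rightwards and leftwards.

A proof by induction does not know in advance which check will succeed, so it runs both together. For this it pulls the second check back through all the sweeps, and each leftward sweep costs one division.

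To show that this cost is unavoidable, we let $l$ and $k$ be nonstandard numbers. The second check matches $k$ with $l = k$. The first matches it with $l = h(k)$, where $h$ is an automorphism. A pair with $h(k) < l < k$ fails both checks. Yet either matching alone has all the first-order properties of equality, so the conflict is visible only to a formula or a rule which reaches across all the sweeps.

\section{Locally Standard Models}

\subsection{From Categories to Algebras}

Let $\Cs$ be a category with a finite non-empty set of objects, in which a composite of two arrows is an identity only if both are identities. We compose from left to right. Merge all the identities into one element $\varepsilon$, and add an absorbing element $\infty$ as the product of non-composable arrows. This gives a monoid $P$.

The hom-sets $\Cs(u,v)$, regarded as subsets of $P$, are called \emph{cells,} and the $\Cs(u,u)$ are \emph{loop cells.} Let $\Ac(\Cs)$ consist of $\top = P$ and all subsets of cells, ordered by inclusion. Put $\Zero = \varnothing$, $\One = \{\varepsilon\}$, $X \wedge Y = X \cap Y$, and
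$$ X \BS Y = \{ f \in P \mid Xf \subseteq Y \}, \qquad Y \SL X = \{ f \in P \mid fX \subseteq Y \}. $$
The join and the product of $X$ and $Y$ are their union and elementwise product, replaced by $\top$ if not contained in a cell.

Let $X \subseteq \Cs(u,v)$ and $Y \subseteq \Cs(u',v')$ both differ from $\Zero$ and $\One$. The definitions give the following \emph{typing rules:}
\begin{itemize}\itemsep=0pt
\item $XY \subseteq \Cs(u,v')$ if $v = u'$, and $XY = \top$ otherwise;
\item $X \BS Y \subseteq \Cs(v,v')$ if $u = u'$, and $X \BS Y = \Zero$ otherwise;
\item $Y \SL X \subseteq \Cs(u',u)$ if $v = v'$, and $Y \SL X = \Zero$ otherwise;
\item if the two cells differ, then $X \vee Y = \top$ and $X \wedge Y \in \{\Zero, \One\}$.
\end{itemize}
A non-empty set $V$ of objects \emph{supports} $\top$ and all subsets of the cells $\Cs(u,v)$ with $u, v \in V$. We write $\Cs|V$ for the full subcategory on $V$.

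\begin{lemma}\label{Lm:alg}
$\Ac(\Cs)$ is a complete residuated lattice, and hence a *-continuous action lattice with $X^* = \sup_{n \in \NN} X^n$. The elements supported by $V$ form a subalgebra isomorphic to $\Ac(\Cs|V)$.
\end{lemma}

\begin{proof}
We use the nucleus construction~\cite[Section~3.4]{GJKO}. Let a family of subsets of a monoid be closed under arbitrary intersections, and let it contain $X \BS Y$ and $Y \SL X$ for every member $Y$ and every subset $X$. Then it is a complete residuated lattice, in which join, product, and unit are the least members containing the set-theoretic ones.

Closure of $\Ac(\Cs)$ under intersections is clear, so it suffices to consider $X = \{f\}$ and $Y \subseteq \Cs(u,w)$. If $f = \varepsilon$, then $X \BS Y = Y$. If $f$ is a non-identity arrow from $u$ to $v$, then $X \BS Y \subseteq \Cs(v,w)$. Otherwise $X \BS Y$ is empty. The other division is symmetric. The last claim follows from the typing rules.
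\end{proof}

We call $\Cs$ a \emph{frame} if its arrows are coded by tuples of natural numbers and each loop cell is either trivial or $\langle \NN, + \rangle$.

\subsection{Nonstandard Frames and Straightening}

Fix an elementary extension $\Nf$ of the set-theoretic structure $\langle V_{\omega+\omega}, \in \rangle$, an automorphism $h$ of $\Nf$, and a natural number $\nu$ of $\Nf$ such that $h(\nu) < \nu$. These exist. Indeed, in an extension with more than $2^{\aleph_0}$ natural numbers, two of them have the same type. A further elementary extension has an automorphism sending the larger to the smaller~\cite[Section~4.1]{Marker}.

Let $\NS$ be the natural numbers of $\Nf$. The numbers $\nu$ and $h(\nu)$ have the same remainder modulo every standard positive integer. Therefore
\begin{equation}\label{Eq:gap}
h(\nu) + k < \nu \quad \text{for all } k \in \NN.
\end{equation}

As usual, a set is \emph{internal} if it is the set of members of an element of $\Nf$. Both $h$ and $h^{-1}$ map internal sets to internal sets. However, applying $h$ to just one coordinate of an internal set of pairs may give an external set.

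An \emph{internal frame} is a frame in the sense of $\Nf$ with a standard finite set of objects. Seen from outside, it is a category of the kind considered above. We form $\Ac(\Cs)$ from \emph{all} subsets of its cells, external ones included.

We keep the residuated lattice operations of $\Ac(\Cs)$, but replace its star by a partial operation $X^\circledast$. We also define powers $X^k$ for $k \in \NS$.
\begin{itemize}\itemsep=0pt
\item If $X$ is an internal subset of a loop cell, then $X^k$ and $X^\circledast$ are its $k$-th power and the submonoid it generates, both computed in $\Nf$.
\item If $X$ is not contained in a loop cell, then $X^0 = \One$, $X^1 = X$, and $X^k = X^\circledast = \top$ for $k \ge 2$.
\item On external subsets of loop cells these operations are undefined.
\end{itemize}
Whenever they are defined, we have
\begin{equation}\label{Eq:powers}
X^0 = \One, \qquad X^{k+1} = X X^k = X^k X, \qquad X^k \preceq X^\circledast.
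\end{equation}
Under a valuation of the variables, a formula $\alpha$ gets a possibly undefined value $\val{\alpha}$, with ${}^*$ read as ${}^\circledast$.

The internal elements of $\Ac(\Cs)$, with these operations, form exactly the algebra of Lemma~\ref{Lm:alg} as computed in $\Nf$. We call it the \emph{internal algebra} of $\Cs$. By elementarity, it satisfies every first-order sentence true in all *-continuous action lattices.

\begin{df}
Elements $X_1, \ldots, X_n \in \Ac(\Cs)$ can be \emph{straightened} if there are a set $V$ supporting them all, an internal frame $\Ds$ with objects $V$, and an isomorphism $g \colon \Cs|V \to \Ds$ such that:
\begin{enumerate}\itemsep=0pt
\item $g$ fixes the objects, and acts on each non-trivial loop cell as the identity or as $h^{-1}$;
\item $g(X_1), \ldots, g(X_n)$ are internal (where $g(\top) = \top$).
\end{enumerate}
\end{df}

\begin{lemma}\label{Lm:transfer}
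\begin{enumerate}\itemsep=0pt
\item If $X_1, \ldots, X_n$ can be straightened, then all terms are defined on them, and the algebra they generate embeds into the internal algebra of $\Ds$. In particular, a sound rule preserves truth when its metavariables take these values.
\item If $X, Y, Z, W$ can be straightened and $Y X^\circledast Z \not\preceq W$, then there is a least $k \in \NS$ with $Y X^k Z \not\preceq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lm:alg}, $g$ induces an isomorphism of residuated lattices from the elements supported by $V$ onto $\Ac(\Ds)$. On a loop cell $g$ acts as an automorphism $f \in \{\mathrm{id}, h^{-1}\}$ of $\Nf$. So a subset $X$ of this cell is internal if and only if $g(X)$ is, and in that case
$$ g(X^\circledast) = g(X)^\circledast, \qquad g(X^k) = g(X)^{f(k)}. $$
For $X$ not contained in a loop cell, the same equations hold with $f = \mathrm{id}$. This proves the first claim.

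For internal elements, the second claim is the transfer to $\Nf$ of a fact true in *-continuous action lattices. The general case follows by applying $g^{-1}$, since $f$ is an order-preserving bijection of $\NS$.
\end{proof}

\subsection{Soundness}

\begin{df}
A set $\Kc \subseteq \Ac(\Cs)$ is \emph{$n$-standard} if any $n$ of its elements can be straightened, $\One \in \Kc$, and $\Kc$ is closed under products and powers.
\end{df}

\begin{lemma}\label{Lm:sound}
Let $n \ge 4$ and let $\Kc$ be $n$-standard. Consider a derivation, possibly from hypotheses, in a calculus of width $n$. Suppose that, under some valuation, all subformulae of its formulae have values in $\Kc$ and all hypotheses are true. Then the root sequent is true.
\end{lemma}

For acyclic derivations this is immediate from Lemma~\ref{Lm:transfer}. Cycles need more care, because $\NS$ is not well-ordered. We order the starred members by age, a device familiar from determinization of $\omega$-automata~\cite{Safra}.

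\begin{proof}
An \emph{annotation} of a sequent assigns exponents $k \in \NS$ to some of its starred members $\alpha^*$, which are then evaluated as $\val{\alpha}^k$. It is \emph{refuting} if the sequent so evaluated is false, and \emph{total} if every starred member has an exponent. By~\eqref{Eq:powers}, erasing an exponent keeps an annotation refuting. By Lemma~\ref{Lm:transfer}(2), a refuting annotation can be extended to any further starred member, and there is a least exponent which does this.

Consequently, a false sequent with a linear order on its starred members has a lexicographically least total refuting annotation. It is obtained by choosing the least exponents one after another.

\emph{Claim.} If a node has a total refuting annotation, then so does one of its premises, with the same exponents along non-progressing links and an exponent smaller by one along a progressing link.

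The node is false, so it is not a hypothesis. For an unfolding rule, take the first premise if the exponent of $\alpha^*$ is 0 and the second one otherwise, and use~\eqref{Eq:powers}.

For any other rule, assign to each formula metavariable the value of its instance. To a sequence metavariable occurring exactly once in the conclusion, assign the product of the annotated values of its members. To the other sequence metavariables, assign the products of the ordinary values. These are at most $n$ elements of $\Kc$, and they make the conclusion false. By Lemma~\ref{Lm:transfer}(1), they make some premise false. In this premise, erase the exponents of all unlinked members.

In both cases it remains to extend the resulting annotation to a total one. This proves the claim.

Now suppose that the root is false, and order its starred members arbitrarily. We build a path as follows. At each node, apply the claim to the lexicographically least total refuting annotation. In the premise obtained, put the linked members first, in the inherited order, and the other starred members after them. The path is infinite, so a tail of it carries a thread which progresses infinitely often.

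The position of this thread in the order never increases, so it is eventually a constant $i$. From then on, the first $i$ members of each sequent are linked, in order, to the first $i$ members of the next. Consider the first $i$ exponents of the least annotation. By the claim, this tuple never increases lexicographically, and it decreases whenever the thread progresses. But the tuple is determined by the node and the order, for which there are only finitely many possibilities. Contradiction.
\end{proof}

\section{Non-Analyticity of $\ACT$}\label{S:main}

In this section we prove the main result.

\begin{theorem}\label{Th:main}
There are sequents $\sigma_m \in \ACT$, of size $O(m)$ and without nested stars, with the following property. If $n \ge 4$, $d \ge 0$, and $m \ge 2d + n + 1$, then $\sigma_m$ has no $d$-analytic derivation in any calculus of width $n$.
\end{theorem}

\begin{cor}
No logic between $\ACT$ and $\ACTomega$ has a calculus with finitely many sound rules and the subformula property, with or without circular derivations.
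\end{cor}

\subsection{Encoding I: Sweeps as a Horn Clause}

For $m \ge 1$, let $H_m$ be the Horn clause with the premises
\begin{align}
& b_j \preceq b_{j+1} t_j, && t_j x_j \preceq x_{j+1} t_j, && t_j c_j \preceq c_{j+1} && (j \text{ even}), \label{Eq:even}\\
& b_j t_j \preceq b_{j+1}, && x_j t_j \preceq t_j x_{j+1}, && c_j \preceq t_j c_{j+1} && (j \text{ odd}), \label{Eq:odd}\\
& b_0 \preceq p, && z p x_0 \preceq p, && p x_0^* c_0 \preceq s, \label{Eq:p}\\
& b_{2m} \preceq q, && z q x_{2m} \preceq q, && z^* q c_{2m} \preceq s, \label{Eq:q}
\end{align}
where $0 \le j < 2m$, and the conclusion
$$ z^* b_0 x_0^* c_0 \preceq s. $$
The token $t_j$ turns $b_j x_j^k c_j$ into $b_{j+1} x_{j+1}^k c_{j+1}$. It moves rightwards for even $j$ and leftwards for odd $j$. Premises~\eqref{Eq:p} and~\eqref{Eq:q} are the two checks.

\begin{lemma}\label{Lm:horn}
$H_m$ holds in every action lattice.
\end{lemma}

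\begin{proof}
Put $Q_{2m} = q$. For $j < 2m$, put $Q_j = Q_{j+1} t_j$ if $j$ is even, and $Q_j = Q_{j+1} \SL t_j$ if $j$ is odd. We show by downward induction that
$$ b_j \preceq Q_j, \qquad z Q_j x_j \preceq Q_j, \qquad z^* Q_j c_j \preceq s. $$
For $j = 2m$ this is~\eqref{Eq:q}. For even $j$, premises~\eqref{Eq:even} give
$$ b_j \preceq b_{j+1} t_j \preceq Q_j, \qquad z Q_j x_j \preceq z Q_{j+1} x_{j+1} t_j \preceq Q_j, \qquad Q_j c_j \preceq Q_{j+1} c_{j+1}. $$
For odd $j$, premises~\eqref{Eq:odd} and $Q_j t_j \preceq Q_{j+1}$ give
$$ b_j t_j \preceq Q_{j+1}, \qquad z Q_j x_j t_j \preceq z Q_{j+1} x_{j+1} \preceq Q_{j+1}, \qquad Q_j c_j \preceq Q_{j+1} c_{j+1}, $$
and we divide the first two inequations by $t_j$. This completes the induction.

Now let $D = p \wedge Q_0$, so that $b_0 \preceq D$ and $z D x_0 \preceq D$. Let $E = z^* D \vee D x_0^*$. Since
$$ z^* D x_0 = D x_0 \vee z^* z D x_0 \preceq E, $$
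we have $E x_0 \preceq E$, and hence $E x_0^* \preceq E$. Therefore
$$ z^* b_0 x_0^* c_0 \preceq E c_0 \preceq z^* Q_0 c_0 \vee p x_0^* c_0 \preceq s. \qedhere $$
\end{proof}

\subsection{Encoding II: from the Clause to a Sequent}

Following the idea of Buszkowski's encoding of grammars~\cite{Buszkowski}, we make each letter carry the premises that rewrite it. Put
$$ \beta_{2m} = b_{2m} \wedge q, \qquad \chi_{2m} = (zq) \BS q, \qquad \gamma_{2m} = c_{2m} \wedge ((z^* q) \BS s), $$
and, for $j < 2m$,
\begin{align*}
& \beta_j = \beta_{j+1} t_j, && \chi_j = t_j \BS (\chi_{j+1} t_j), && \gamma_j = t_j \BS \gamma_{j+1} && (j \text{ even}),\\
& \beta_j = \beta_{j+1} \SL t_j, && \chi_j = (t_j \chi_{j+1}) \SL t_j, && \gamma_j = t_j \gamma_{j+1} && (j \text{ odd}).
\end{align*}
Finally, put $\beta = \beta_0 \wedge p$, $\chi = \chi_0 \wedge ((zp) \BS p)$, and $\gamma = \gamma_0 \wedge ((p \chi^*) \BS s)$. The sequent $\sigma_m$ is
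$$ z^*, \beta, \chi^*, \gamma \vdash s. $$

\begin{lemma}\label{Lm:sigma}
$\sigma_m \in \ACT$.
\end{lemma}

\begin{proof}
In $H_m$, simultaneously substitute $\beta, \chi, \gamma$ for $b_0, x_0, c_0$, and $\beta_j, \chi_j, \gamma_j$ for $b_j, x_j, c_j$ when $j > 0$. Every premise becomes valid, by monotonicity and the laws $a(a \BS b) \preceq b$ and $(b \SL a)a \preceq b$. (Note that $b_0$, $x_0$, $c_0$ occur only on left-hand sides.) The conclusion becomes $\sigma_m$, so Lemma~\ref{Lm:horn} applies.
\end{proof}

\subsection{The Countermodel}\label{Ss:model}

Let $J \subseteq \{0, \ldots, 2m\}$. Let $\kappa \colon J \to \NN$ satisfy $\kappa(j) = \kappa(j+1)$ whenever both sides are defined. The frame $\Zs[J,\kappa]$ has the objects $S$, $T$, and the members of $J$. Its non-empty cells are as follows.
\begin{center}
\begin{tabular}{lll}
cell & arrows & coordinates \\ \hline
$(S,S)$ & $\NN$ & a $z$-coordinate \\
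$(j,j)$, $(j,T)$ & $\NN$ & an $x$-coordinate \\
$(j,j \pm 1)$, $j$ odd & $\NN$ & an $x$-coordinate \\
$(S,j)$ & $\NN \times \NN$ & a $z$-coordinate and an $x$-coordinate \\
$(S,T)$ & $\NN \times \{0,1\}$ & a $z$-coordinate and a flag \\
$(T,T)$ & the identity & none
\end{tabular}
\end{center}
Composition adds the $z$-coordinates and adds the $x$-coordinates. In a composite $S \to j \to T$, the resulting $x$-coordinate is then replaced by the flag~1 if it equals $\kappa(j)$, and by the flag~0 otherwise. Loops do not change flags.

Associativity needs checking only on paths $S \to j \to j \pm 1 \to T$, where it follows from the condition on $\kappa$. The same definition, read in $\Nf$, gives an internal frame for $\kappa \colon J \to \NS$.

Let $\Zs$ be the internal frame with $J = \{0, \ldots, 2m\}$ and with $\kappa$ constantly equal to $\nu$. Define a valuation in $\Ac(\Zs)$:
\begin{align*}
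& \val{z} = \{1\} \subseteq \Zs(S,S), && \val{p} = \{ (h(k),k) \mid k \in \NS \} \subseteq \Zs(S,0),\\
& \val{x_j} = \{1\} \subseteq \Zs(j,j), && \val{q} = \{ (k,k) \mid k \in \NS \} \subseteq \Zs(S,2m),\\
& \val{b_j} = \{(0,0)\} \subseteq \Zs(S,j), && \val{s} = \Zs(S,T) - \{ (\nu-1, 1) \},\\
& \val{c_j} = \{0\} \subseteq \Zs(j,T).
\end{align*}
Let $\val{t_j} = \{0\}$, taken in $\Zs(j+1,j)$ for even $j$ and in $\Zs(j,j+1)$ for odd $j$. All other variables have the value $\Zero$.

\begin{lemma}\label{Lm:false}
Under this valuation the premises of $H_m$ are true, while its conclusion and $\sigma_m$ are false. The values of all $\beta_j$ and $\chi_j$ are singletons.
\end{lemma}

\begin{proof}
In~\eqref{Eq:even} and~\eqref{Eq:odd}, the two sides of each inequation are the same singleton. The first two inequations of~\eqref{Eq:p} hold because $h(0) = 0$ and $h(k+1) = h(k)+1$. Those of~\eqref{Eq:q} are clear. Next,
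$$ \val{p x_0^*} = \{ (l,k) \mid l \le h(k) \}, \qquad \val{z^* q} = \{ (l,k) \mid l \ge k \}. $$
By~\eqref{Eq:gap}, neither set contains $(\nu-1,\nu)$. This is the only pair whose product with $\val{c_j}$ falls outside $\val{s}$, so the remaining two premises are true. On the other hand, $\val{z^* b_0 x_0^*}$ is the whole cell $\Zs(S,0)$, so the conclusion is false.

The equation $h(k) + 1 = h(k + i)$ holds exactly for $i = 1$. Hence $\val{(zp) \BS p} = \val{x_0}$, and likewise $\val{\chi_{2m}} = \val{x_{2m}}$. By~\eqref{Eq:q}, we also have $\val{\beta_{2m}} = \val{b_{2m}}$ and $\val{\gamma_{2m}} = \val{c_{2m}}$.

Multiplication and division by $\val{t_j}$, as used in the recursion, change the cell and keep the coordinates. Thus $\beta_j, \chi_j, \gamma_j$ have the same values as $b_j, x_j, c_j$. By~\eqref{Eq:p}, the formulae $\beta, \chi, \gamma$ have the same values as $b_0, x_0, c_0$. So $\sigma_m$ is false.
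\end{proof}

\subsection{Non-Derivability via Straightening}

Fix $n \ge 4$ and $d \ge 0$ with $m \ge 2d+n+1$. Applying $h^{-1}$ to all $z$-coordinates is an automorphism of $\Zs$. Call an element of $\Ac(\Zs)$ \emph{skew} if its image under this automorphism is internal. Call it \emph{neutral} if it is both internal and skew.

The internal elements are closed under all operations, including ${}^\circledast$ and powers. By the proof of Lemma~\ref{Lm:transfer}, so are the skew ones. The two notions differ only on subsets of the cells $\Zs(S,j)$. Singletons are neutral.

For $0 \le e \le d$, let $\Kc_e$ consist of:
\begin{itemize}\itemsep=0pt
\item all neutral elements;
\item all skew subsets of $\Zs(S,j)$ with $j \le 2e$ (the \emph{left zone});
\item all internal subsets of $\Zs(S,j)$ with $j \ge 2m - 2e$ (the \emph{right zone}).
\end{itemize}
Then $\Kc_0 \subseteq \ldots \subseteq \Kc_d$, and all variables have values in $\Kc_0$.

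\begin{lemma}\label{Lm:zones}
Each $\Kc_e$ is closed under $\cdot$, $\vee$, $\wedge$, $\BS$, ${}^\circledast$, and powers. If $e < d$ and $X, Y \in \Kc_e$, then $Y \SL X \in \Kc_{e+1}$.
\end{lemma}

\begin{proof}
Neutral arguments give a neutral result. So let one argument $W \subseteq \Zs(S,j)$ be non-neutral. We suppose that $j$ is in the left zone. The right zone is treated in the same way, with ``internal'' in place of ``skew.''

The star and the powers of $W$ are among $\One$, $W$, $\top$. Consider a binary operation. If the other argument is a non-neutral element from the right zone, then the typing rules give the result $\Zero$ or $\top$, since no arrow connects the two zones.

Otherwise both arguments are skew, and so is the result. It is therefore neutral, unless it is a non-empty subset of some $\Zs(S,j')$. By the typing rules, $j' \ne j$ is possible in two cases only.

\emph{Case 1:} the result is $WX$ with $X \subseteq \Zs(j,j')$. Then $j$ is odd, so $j < 2e$ and $j' \le 2e$.

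\emph{Case 2:} the result is $W \SL X$ with $X \subseteq \Zs(j',j)$. Then $j' \le 2e+1$.
\end{proof}

\begin{lemma}\label{Lm:standard}
$\Kc_d$ is $n$-standard.
\end{lemma}

\begin{proof}
The closure conditions hold by Lemma~\ref{Lm:zones}. Take $n$ elements of $\Kc_d$. They are supported by at most $2n$ objects, whereas there are $2m - 4d - 1 > 2n$ objects strictly between the two zones. So there is an object $v$, with $2d < v < 2m-2d$, such that the set $V$ of all the other objects supports them.

Define $g$ on $\Zs|V$ as follows. It applies $h^{-1}$ to all $z$-coordinates, and to the $x$-coordinates in cells with an endpoint $j > v$. It leaves flags and the remaining $x$-coordinates unchanged.

No cell has one endpoint below $v$ and the other above $v$. Also, $k = \nu$ is equivalent to $h^{-1}(k) = h^{-1}(\nu)$. Hence $g$ is an isomorphism onto the internal frame $\Zs[J,\kappa]$, where $J = \{0,\ldots,2m\} - \{v\}$ and
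$$ \kappa(j) = \nu \ \text{ for } j < v, \qquad \kappa(j) = h^{-1}(\nu) \ \text{ for } j > v. $$

It remains to check that the images of our elements are internal. A member of $\Kc_d$ inside $\Zs(S,j)$ with $j < v$ is skew, and there $g$ moves only the $z$-coordinate. A member inside $\Zs(S,j)$ with $j > v$ is internal, and there $g$ moves both coordinates. In all other cells the members of $\Kc_d$ are internal and there is at most one coordinate besides the flag. In each case the image is internal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
By Lemma~\ref{Lm:sigma}, $\sigma_m \in \ACT$. The only subformulae of $\sigma_m$ with main connective $\SL$ are $\beta_j$ and $\chi_j$ for odd $j$, and their values are singletons. So Lemma~\ref{Lm:zones} shows, by induction, that all subformulae of $\sigma_m$ have values in $\Kc_0$.

Let $\Phi$ be the set of these subformulae. By the same lemma, every formula of $\Phi^{(d)}$ has a value in $\Kc_d$. The set $\Phi^{(d)}$ is closed under subformulae. If $\sigma_m$ had a $d$-analytic derivation in a calculus of width $n$, then it would be true by Lemmata~\ref{Lm:standard} and~\ref{Lm:sound}. This contradicts Lemma~\ref{Lm:false}.
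\end{proof}

\section{Kleene Algebras inside Action Lattices}

Theorem~\ref{Th:main} counts divisions on top of the subformulae of the goal, which contain divisions themselves. The clause $H_m$, in contrast, is written in the language of Kleene algebra, so for it the bound is absolute.

Recall that action lattices satisfy the same equations in this language as Kleene algebras do~\cite{Pratt,KozenKA}. For Horn clauses the two classes differ, and no finite set of further axioms closes the gap.

\begin{theorem}\label{Th:horn}
\begin{enumerate}\itemsep=0pt
\item Let $n \ge 4$ and $m \ge 2d+n+1$. In a calculus of width $n$, every derivation of the conclusion of $H_m$ from its premises contains a formula with more than $d$ nested divisions.
\item The class of Kleene algebras embeddable into action lattices cannot be axiomatized by universal sentences in finitely many variables, nor by finitely many first-order sentences. The same holds for Kleene lattices.
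\end{enumerate}
\end{theorem}

\begin{proof}
Formulae with at most $d$ nested divisions have values in $\Kc_d$, by Lemma~\ref{Lm:zones}. So the first claim follows from Lemmata~\ref{Lm:sound}, \ref{Lm:false}, and~\ref{Lm:standard}.

For the second claim, take $n \ge 4$, $d = 0$, and $m = n+1$. Regard $\Kc_0$ as an algebra with the operations $\cdot$, $\vee$, ${}^\circledast$, $\Zero$, $\One$, and with $\wedge$ in the case of lattices. By Lemmata~\ref{Lm:standard} and~\ref{Lm:transfer}(1), each of its $n$-generated subalgebras embeds into an action lattice. Hence $\Kc_0$ satisfies every universal sentence in $n$ variables which is true in the class. In particular, it is a Kleene algebra (lattice). But it refutes $H_m$, so by Lemma~\ref{Lm:horn} it does not belong to the class.

Finally, the class is closed under subalgebras. If it were finitely axiomatizable, then by the \L o\'s--Tarski theorem one universal sentence would axiomatize it.
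\end{proof}

\section{Axiomatizations of $\ACTomega$}

Since $\ACTomega$ is $\Pi^0_1$-complete, it has no enumerable finitary axiomatization. This does not rule out, for example, that it follows from its two-variable fragment. In this section we show that no bounded number of variables suffices. Here the formulae used in derivations are unrestricted.

\begin{theorem}\label{Th:omega}
There are sequents $\tau_m \in \ACTomega$, of size $O(m)$, such that for $m > n \ge 4$ the sequent $\tau_m$ has no derivation in any calculus of width $n$. Moreover, $\tau_m$ fails in an action lattice which satisfies every $n$-variable universal sentence true in all *-continuous action lattices.
\end{theorem}

\subsection{Encoding III: Descending Sequences}

The sequent $\tau_m$ expresses that a strictly descending sequence of numbers below $N$ has at most $N$ terms. Its terms are written in $2m$ different letters, which are used cyclically. Let $m \ge 5$, and let the index $i$ range over $0, \ldots, m-1$, with addition modulo $m$. Using variables $a$, $r$, $e_i$, $y_i$, $p_i$, $q_i$, $s_i$, put
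\begin{align*}
\eta_i &= (p_i \SL (p_i y_i)) \wedge (q_i \SL (q_i y_{i+1})),\\
\delta_i &= (p_i \SL (a^* e_i)) \wedge (q_i \SL (a^* e_{i+1})),\\
\xi_i &= (q_i y_{i+1}^* \vee \eta_i^* \delta_i s_{i+1}) \SL (e_{i+1} y_{i+1}^*),\\
\theta_i &= (\eta_i^* \delta_i) \BS (\eta_i^* p_i \vee \xi_i e_i y_i^*),\\
\psi &= a \wedge (r \SL (r y_0)) \wedge \textstyle\bigwedge_i (s_i \SL \theta_i).
\end{align*}
The sequent $\tau_m$ is
$$ \psi^*, e_0 \wedge r, y_0^* \vdash r y_0^* \vee s_0. $$

\begin{lemma}\label{Lm:tau}
$\tau_m \in \ACTomega$.
\end{lemma}

\begin{proof}
We work in a *-continuous action lattice, with standard exponents. First we show, by induction on $N$, that
\begin{equation}\label{Eq:descent}
\psi^N e_i y_i^k \preceq s_i \quad \text{for all $i$ and all } k < N.
\end{equation}
Let $k < N$. Since $\psi \theta_i \preceq s_i$, it suffices to prove $\psi^{N-1} e_i y_i^k \preceq \theta_i$. By *-continuity, this means that for every $l$
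$$ \eta_i^l \delta_i \psi^{N-1} e_i y_i^k \preceq \eta_i^* p_i \vee \xi_i e_i y_i^*. $$
We have $\delta_i \psi^{N-1} e_i \preceq p_i$ and $\eta_i p_i y_i \preceq p_i$. So for $l \ge k$ the left-hand side is below $\eta_i^{l-k} p_i$.

For $l < k$ we show that $\eta_i^l \delta_i \psi^{N-1} \preceq \xi_i$. This means that for every $k'$
$$ \eta_i^l \delta_i \psi^{N-1} e_{i+1} y_{i+1}^{k'} \preceq q_i y_{i+1}^* \vee \eta_i^* \delta_i s_{i+1}. $$
If $k' \ge l$, the left-hand side is below $q_i y_{i+1}^{k'-l}$, by the same cancellation. If $k' < l$, then $k' < N-1$, and the induction hypothesis puts it below $\eta_i^l \delta_i s_{i+1}$. This proves~\eqref{Eq:descent}.

Now $\psi^N (e_0 \wedge r) y_0^k$ is below $s_0$ when $k < N$. When $k \ge N$, it is below $r y_0^{k-N}$, because $\psi r y_0 \preceq r$. It remains to take the supremum over $N$ and $k$.
\end{proof}

\subsection{A Twisted Action Lattice}

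Consider the internal frame $\Cs$ with the objects $O$, $R_i$, $L_i$ and the following non-empty cells. Coordinates range over $\NS$ and are named after objects.
\begin{center}
\begin{tabular}{ll}
cell & coordinates \\ \hline
$(u,u)$, for each object $u$ & $u$ \\
$(L_i,O)$ & $L_i$ \\
$(O,R_0)$ & $O$, $R_0$ \\
$(O,R_i)$, $i \ne 0$ & $R_i$ \\
$(L_i,R_j)$, $j \in \{i,i+1\}$ & $L_i$, $R_j$ \\
$(L_i,R_j)$, $j \notin \{i,i+1\}$ & none (a single arrow)
\end{tabular}
\end{center}
Composition adds coordinates of the same name and forgets those which the resulting cell lacks. It is associative, since along a path a forgotten coordinate is never needed again.

For a set $U$ of objects, let $g_U$ be the automorphism of $\Cs$ which applies $h^{-1}$ to all coordinates named in $U$. Call the cell $\Cs(L_{m-1},R_0)$ \emph{special.} Define $\Kc \subseteq \Ac(\Cs)$ as follows. A subset $X$ of the special cell belongs to $\Kc$ if and only if $g_{\{L_{m-1}\}}(X)$ is internal. Any other element belongs to $\Kc$ if and only if it is internal.

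\begin{lemma}\label{Lm:ring}
$\Kc$ is closed under all operations, and it is $n$-standard for $4 \le n < m$.
\end{lemma}

\begin{proof}
Consider the list $R_0, L_0, R_1, L_1, \ldots, R_{m-1}, L_{m-1}$. Any $n$ elements are supported by at most $2n < 2m$ objects. So there is an object $v$ in the list such that the set $V$ of all the other objects supports them. Let $U$ be the part of the list after $v$.

We claim that an element $X$ supported by $V$ belongs to $\Kc$ if and only if $g_U(X)$ is internal. Only cells with two coordinates need attention.
\begin{itemize}\itemsep=0pt
\item For the cell $(O,R_0)$, neither endpoint is in $U$.
\item If the special cell has both endpoints in $V$, then $L_{m-1} \in U$ and $R_0 \notin U$. So $g_U$ acts on it as $g_{\{L_{m-1}\}}$.
\item The endpoints of any other such cell are neighbours in the list. They differ from $v$, so both or neither of them are in $U$.
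\end{itemize}
This proves the claim. Thus $g_U$ straightens the given elements. It also maps the result of any operation on them, including a power, to an internal element. By the claim, that result belongs to $\Kc$.
\end{proof}

\begin{lemma}\label{Lm:taufalse}
$\tau_m$ is false under a valuation in $\Kc$.
\end{lemma}

\begin{proof}
Let $f_{m-1} = h$, and let $f_i$ be the identity for $i < m-1$. Put $\nu_i = \nu - 2i$ for $0 \le i < m$. Then
\begin{equation}\label{Eq:ring}
f_i(\nu_{i+1}) + 1 < \nu_i \quad \text{for all } i.
\end{equation}
For $i = m-1$ this reads $h(\nu) + 1 < \nu - 2(m-1)$, which holds by~\eqref{Eq:gap}.

Let $\val{a}$ and $\val{y_i}$ be $\{1\}$ in the loop cells of $O$ and $R_i$, respectively. Let $\val{e_i}$ consist of the arrow of $\Cs(O,R_i)$ whose coordinates are zero. Let $\val{s_i}$ consist of the arrows of $\Cs(O,R_i)$ whose $R_i$-coordinate is less than $\nu_i$. Finally, with $k$ ranging over $\NS$, put
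\begin{align*}
\val{r} &= \{(k,k)\} \subseteq \Cs(O,R_0),\\
\val{p_i} &= \{(k,k)\} \subseteq \Cs(L_i,R_i),\\
\val{q_i} &= \{(f_i(k),k)\} \subseteq \Cs(L_i,R_{i+1}).
\end{align*}
All these values belong to $\Kc$.

Since $f_i(0) = 0$ and $f_i(k+1) = f_i(k)+1$, we get $\val{\eta_i} = \{1\} \subseteq \Cs(L_i,L_i)$ and $\val{\delta_i} = \{0\} \subseteq \Cs(L_i,O)$.

An arrow $l \in \Cs(L_i,O)$ belongs to $\val{\xi_i}$ if and only if every $k$ satisfies $l \le f_i(k)$ or $k < \nu_{i+1}$. This is equivalent to $l \le f_i(\nu_{i+1})$.

An arrow of $\Cs(O,R_i)$ with $R_i$-coordinate $k$ belongs to $\val{\theta_i}$ if and only if every $l$ satisfies $l \ge k$ or $l \le f_i(\nu_{i+1})$. This is equivalent to $k \le f_i(\nu_{i+1}) + 1$.

By~\eqref{Eq:ring}, it follows that $\val{a \theta_i} \subseteq \val{s_i}$. Also $\val{a r y_0} \subseteq \val{r}$. Hence $\val{\psi} = \val{a}$, and the antecedent of $\tau_m$ evaluates to the whole cell $\Cs(O,R_0)$. The succedent evaluates to $\{ (l,k) \mid k \ge l \text{ or } k < \nu \}$, which omits $(\nu+1,\nu)$.
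\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:omega}]
By Lemma~\ref{Lm:tau}, $\tau_m \in \ACTomega$. By Lemma~\ref{Lm:ring}, under the valuation of Lemma~\ref{Lm:taufalse} every formula has a value in the $n$-standard set $\Kc$. So Lemma~\ref{Lm:sound} excludes a derivation of $\tau_m$ in a calculus of width $n$.

By Lemma~\ref{Lm:transfer}(1), $\Kc$ satisfies all $n$-variable universal sentences true in *-continuous action lattices. These include the axioms of action lattices.
\end{proof}

\begin{cor}
The variety generated by *-continuous action lattices has no equational basis in finitely many variables. No finitely axiomatized extension of $\ACT$ inside $\ACTomega$ contains the decidable set $\{\tau_m \mid m \ge 5\}$. The sequent $\tau_7$ belongs to $\ACTomega$ but not to $\ACTbicycle$.
\end{cor}

The last claim uses the fact that the rules of $\ACTbicycle$ have width~6.

\subsection*{Future Work}

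Our arguments leave three questions unanswered.
\begin{enumerate}
\item The formulae $Q_j$ which suffice for $\sigma_m$ are deep, but of linear size. Can one compute from each theorem of $\ACT$ a finite set $\Phi$ such that the theorem has a circular derivation within $\Phi^{(0)}$? This would be a weak form of analyticity compatible with Theorem~\ref{Th:main}.
\item Does commutative action logic have an analytic calculus? There the invariant $(zx)^*$ replaces the nested divisions, so our example does not apply.
\item The proof of Lemma~\ref{Lm:horn} uses one meet. Does Theorem~\ref{Th:horn}(2) remain true for embeddings into Pratt's action algebras?
\end{enumerate}

\end{document}
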